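# Exact large deviation bounds for non-regular quantum estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi introduced two large deviation bounds for non-regular families, one for interval estimation and one for point estimation, and asked for a viewpoint that also covers the quantum case. We derive a two-point condition, expressed by $\alpha$-$z$ Rényi quantities, which the error exponents of every quantum decision procedure must satisfy. Under a hypothesis on the supports of the states, the condition is also sufficient, for any number of parameters. Consequently, the quantum Chernoff bound is attained in fixed-width estimation of the shift of every compactly supported wave function on $\mathbb R^d$. Under a scaling assumption like Hayashi's, we determine both bounds for shifts of every compactly supported state of finite rank. For singularities of jump type, we determine the point estimation bound with no hypothesis on the supports.

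## 1. Introduction

In Bahadur's theory [Ba], Fisher information governs the exponential decay of the tail probability of an optimal estimator. For families without Fisher information, Hayashi [H1] used relative Rényi entropies instead. He found that the optimal rate depends on whether the estimator is designed for one tolerance or must serve all tolerances at once. He gave upper bounds for both rates and attained them in several location families. Two different rates also occur in quantum estimation [H2], and [H1] ends by asking for a common explanation.

Exact quantum error exponents are known for testing two states [A+, NS] and for the total error in discriminating finitely many states [Li, CL]. For a continuous parameter and a fixed tolerance, Meyer et al. [M+] proved the Chernoff upper bound and showed that commuting families attain it. In a non-commuting family, the optimal tests for different pairs of parameters are incompatible, so they cannot simply be combined. Even classically, the possible exponents in a general decision problem are not determined by pairs of hypotheses [Tu].

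We show that pairs do determine them in a large class of non-regular quantum families. For example, let $\psi_\theta$ be the translates of a compactly supported wave function. A measurement on $n$ copies can make each decision $a$ occur under $\theta$ with exponent at least $r(\theta,a)$ if and only if
$$\min_a\{r(\theta,a)+r(\theta',a)\}\le-\log|\langle\psi_\theta|\psi_{\theta'}\rangle|^2\qquad\text{for all }\theta,\theta'. \tag{1}$$
The reason is that a negligible number of copies can confine $\theta$, without error, to a union of two small balls. For mixed states, the right side of (1) is replaced by a function on a triangle. The Petz Rényi entropies lie on one edge, and the sandwiched Rényi entropies on the other two. This function accounts for both the classical and the quantum part of the gap between interval and point estimation.

Dalai, Girardi and Lami [DGL] obtained zero-error lists of size two for finitely many pure states, by splitting a diagonally dominant Gram matrix into $2\times2$ blocks. Lemma 3 uses a weighted version of that splitting. Lemma 2 produces such lists for a continuum of states, where diagonal dominance is unavailable. The $\alpha$-$z$ quantities [AD] were given an operational meaning in a different problem, the conversion of pairs of flat states, in [VTH]. Our use of pairs of eigenprojections follows [NS].

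Section 2 fixes the setting, and Section 3 states the results. The general theorems are proved in Sections 4 and 5. Section 6 treats shift families.

## 2. Hayashi's bounds and the quantum setting

Throughout, $\Theta$ is a compact metric space, and $\theta\mapsto\rho_\theta$ is a trace-norm continuous family of density operators on a separable Hilbert space $\mathcal H$. A *strategy* $\vec M=\{M_n\}$ is a sequence of measurements (POVMs) on $\mathcal H^{\otimes n}$. We write $\hat a$ for the outcome, and $\mathrm P^n_\theta$, $\mathrm E^n_\theta$ for probability and expectation in the state $\rho_\theta^{\otimes n}$.

When $\Theta$ is an interval, put
$$\beta(\vec M,\theta,\epsilon)=\liminf_{n\to\infty}\frac{-1}{n}\log \mathrm P^n_\theta\{|\hat a-\theta|\ge\epsilon\}.$$
Let $g$ be continuous and strictly increasing with $g(0)=0$. Assume that, for some $\kappa>0$ and all $\lambda>0$, we have $g(\lambda t)/g(t)\to\lambda^\kappa$ as $t\to+0$. By monotonicity, this convergence is uniform for $\lambda\in[0,1]$. The bounds of interval and point estimation are
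$$\alpha_1=\limsup_{\epsilon\to+0}\frac{\sup_{\vec M}\inf_\theta\beta(\vec M,\theta,\epsilon)}{g(\epsilon)},\qquad
\alpha_2=\sup_{\vec M}\liminf_{\epsilon\to+0}\frac{\inf_\theta\beta(\vec M,\theta,\epsilon)}{g(\epsilon)}.$$
In [H1], the error event has a strict inequality and the infimum runs over an $\epsilon$-neighbourhood of one point. We use a fixed interval so that an estimator cannot be tuned to one parameter value. This does not change the limiting rates of the equivariant estimators studied there.

For a classical family with $-\log\int p_\theta^sp_{\theta+t}^{1-s}\sim I^s_g\,g(t)$, Hayashi's upper bounds are $2^\kappa\sup_sI_g^s$ for $\alpha_1$, and
$$\sup_s c_\kappa(s)I^s_g\quad(\kappa<1),\qquad 2I_g^{1/2}\quad(\kappa=1),\qquad \inf_s c_\kappa(s)I^s_g\quad(\kappa>1) \tag{2}$$
for $\alpha_2$. Here $0<s<1$ and
$$c_\kappa(s)=\frac{\big(s^{1/(\kappa-1)}+(1-s)^{1/(\kappa-1)}\big)^{\kappa-1}}{s(1-s)}.$$

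We treat both bounds as instances of one problem. Let $A$ be a compact metric space of decisions. A *profile* is a continuous function $r:\Theta\times A\to[0,\infty)$. A strategy *achieves* $r$ if
$$\liminf_{n}\frac{-1}{n}\log \mathrm P^n_\theta\{\hat a\in B\}\ge\inf_{a\in B}r(\theta,a)$$
for every $\theta$ and every Borel set $B$. It achieves $r$ *uniformly* if
$$\limsup_n\frac1n\log\sup_\theta \mathrm E^n_\theta\, e^{nr(\theta,\hat a)}\le0. \tag{3}$$
The second property implies the first, by Markov's inequality.

## 3. Main results

Let $\Delta=\{(u,v)\in(0,1]^2:u+v\ge1\}$. Using Schatten norms, define
$$I_{\rho,\sigma}(u,v)=-2\log\big\|\rho^{u/2}\sigma^{v/2}\big\|_{2/(u+v)},\qquad (u,v)\in\Delta,$$
and write $I_{\theta\theta'}$ for $I_{\rho_\theta,\rho_{\theta'}}$. Up to normalization, these are the $\alpha$-$z$ Rényi divergences of order $u/(u+v)$ with second parameter $1/(u+v)$. In particular,
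$$I(s,1-s)=-\log\operatorname{Tr}\rho^s\sigma^{1-s},\qquad I(1,1)=-2\log F(\rho,\sigma),$$
where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$. The function $I$ is homogeneous of degree one for commuting states and constant for pure states. The Chernoff distance is $C(\theta,\theta')=\sup_sI_{\theta\theta'}(s,1-s)$.

A *majorant* of a function $I$ on $\Delta$ is a triple $(x,y,z)\in[0,\infty)^3$ such that $ux+vy+z\ge I(u,v)$ on $\Delta$.

**Definition.** A profile $r$ satisfies the *two-point condition* if, for all $\theta,\theta'\in\Theta$ and every majorant $(x,y,z)$ of $I_{\theta\theta'}$, some $a\in A$ satisfies
$$(r(\theta,a)-x)_++(r(\theta',a)-y)_+\le z. \tag{4}$$

By checking the three vertices, (4) is equivalent to
$$u\,r(\theta,a)+v\,r(\theta',a)\le ux+vy+z\qquad\text{on }\overline\Delta. \tag{5}$$
Taking $\theta=\theta'$ and the majorant $(0,0,0)$ shows that each $r(\theta,\cdot)$ must have a zero. For pure states, the condition reduces to (1).

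**Theorem 1.** *In every family, each achievable profile satisfies the two-point condition.*

To state the converse, let $\mathcal U=\{U_1,\dots,U_N\}$ be a finite open cover of $\Theta$. Let $V_i\subset\mathcal H^{\otimes m}$ be the closed span of the supports of $\rho_\theta^{\otimes m}$ for $\theta\notin U_i$. Let $K_{\mathcal U,m}$ be the projection onto $\bigcap_iV_i$. We define the *localization rate* by
$$R_*=\inf_{\mathcal U}\ \sup_{m\ge1}\ \frac{-1}{m}\log\max_\theta\operatorname{Tr}\rho_\theta^{\otimes m}K_{\mathcal U,m}\in[0,\infty].$$

**Theorem 2.** *If $r$ satisfies the two-point condition and $\max r<R_*$, then $r$ is uniformly achievable.*

Thus, when $R_*=\infty$, the two-point condition describes all achievable profiles in all decision problems.

**Corollary 1.** *Let $\Theta\subset\mathbb R^d$, with any norm. Put*
$$p_n(\epsilon)=\inf_{M_n}\sup_\theta \mathrm P^n_\theta\{|\hat a-\theta|\ge\epsilon\},\qquad C(\epsilon)=\inf_{|\theta-\theta'|\ge2\epsilon}C(\theta,\theta').$$
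*If $C(\epsilon)\le R_*$, then $\lim_n\frac{-1}{n}\log p_n(\epsilon)=C(\epsilon)$.*

The next theorem verifies the hypothesis for quantum shift families. The space $\mathcal K$ carries any internal degrees of freedom.

**Theorem 3.** *Let $\rho$ be a state of finite rank $k$ on $L^2(\mathbb R^d;\mathcal K)$, with nonzero eigenvalues $\lambda_1,\dots,\lambda_k$. Let $\rho_\theta$ be its translate by $\theta\in\Theta\subset\mathbb R^d$. Suppose that the corresponding eigenvectors have compact support, or that $d=1$ and they vanish on a common half-line. Then*
$$R_*\ge\frac{-1}{2k}\log\big(1-(\lambda_1\cdots\lambda_k)^2\big)>0 .$$
*In particular, $R_*=\infty$ when $\rho$ is pure.*

We now return to $\alpha_1$ and $\alpha_2$. Let $\Theta$ be an interval and let $\theta\mapsto\rho_\theta$ be injective. In analogy with [H1], assume that
$$\lim_{t\to+0}\frac{I_{\theta,\theta+t}(u,v)}{g(t)}=D(u,v)\quad\text{uniformly in }\theta\text{ and }(u,v)\in\Delta, \tag{6}$$
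with $D$ bounded. Define
$$\Phi(x,y,z)=\max_{0\le w\le1}\Big((x+wz)^{1/\kappa}+(y+(1-w)z)^{1/\kappa}\Big)^\kappa,$$
$$\overline\alpha_1=2^\kappa\sup_{0<s<1}D(s,1-s),\qquad 
\overline\alpha_2=\inf\{\Phi(x,y,z):(x,y,z)\text{ is a majorant of }D\}.$$

**Theorem 4.** *Under these assumptions:*

*(a) $\alpha_1\le\overline\alpha_1$ and $\alpha_2\le\overline\alpha_2$.*

*(b) If $R_*>0$, both inequalities are equalities.*

*(c) For any value of $R_*$,*
$$\min\{1,2^{\kappa-1}\}D(1,1)\le\alpha_2\le\overline\alpha_2\le\max\{1,2^{\kappa-1}\}D(1,1).$$
*In particular, $\alpha_2=\overline\alpha_2=D(1,1)$ whenever $\kappa=1$.*

The following forms of $\overline\alpha_2$ are derived in Appendix B.

**Proposition 1.**

*(i) If $\kappa\ge1$, then*
$$\overline\alpha_2=\inf_{(u,v)\in\Delta,\ \max\{u,v\}=1}\ \frac{D(u,v)}{\min_{0\le\lambda\le1}\{u\lambda^\kappa+v(1-\lambda)^\kappa\}}.$$

*(ii) If $D$ is homogeneous of degree one, then $\overline\alpha_2$ equals (2) with $I_g^s=D(s,1-s)$.*

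*(iii) If $D\equiv c$, then $\overline\alpha_1=2^\kappa c$ and $\overline\alpha_2=\max\{1,2^{\kappa-1}\}c$.*

So $\overline\alpha_1$ depends on the Petz edge of the triangle, while for $\kappa\ge1$, $\overline\alpha_2$ depends on the sandwiched edges. For $\kappa=1$ and $D\not\equiv0$,
$$\frac{\overline\alpha_1}{\overline\alpha_2}=\frac{\sup_sD(s,1-s)}{D(\frac12,\frac12)}\cdot\frac{2D(\frac12,\frac12)}{D(1,1)}.$$
The first factor is the gap caused by asymmetry, found in [H1]. The second comes from non-commutativity and equals one for commuting states. In a regular quantum family, $g(t)=t^2$ and $D(1,1)=J/4$, where $J$ is the Fisher information of the symmetric logarithmic derivative. Theorem 4(c) then gives $\alpha_2\le J/2$, the value obtained in [H2].

## 4. Proofs of main results

We use the minimax theorem for continuous convex–concave functions on a product of convex sets, one of which is compact. We also use the fact that a measurement cannot decrease the fidelity. Two technical lemmas on $I$, Lemmas 4 and 5, are proved in Appendix A.

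**Proof of Theorem 1.** Fix $\theta,\theta'$ and a strategy achieving $r$. Call $(x,y,z)\in[0,\infty)^3$ a *witness* if, for some $m$, there are states $\tau,\tau'$ on $\mathcal H^{\otimes m}$ with
$$\tau\le e^{mx}\rho_\theta^{\otimes m},\qquad \tau'\le e^{my}\rho_{\theta'}^{\otimes m},\qquad F(\tau,\tau')\ge e^{-mz/2}.$$
Taking tensor products shows that the closure $\mathcal W$ of the set of witnesses is convex.

We first prove (4) for a witness. Partition $A$ into finitely many Borel sets $B$ on which $r(\theta,\cdot)$ and $r(\theta',\cdot)$ vary by at most $\eta$. For $n$ divisible by $m$, apply $M_n$ to the tensor powers of $\tau$ and $\tau'$. Monotonicity of the fidelity gives
$$e^{-nz/2}\le\sum_B\sqrt{\min\{1,e^{nx}\mathrm P^n_\theta(B)\}\,\min\{1,e^{ny}\mathrm P^n_{\theta'}(B)\}}.$$
Letting $n\to\infty$, we find a set $B$ whose points satisfy (4) with $z+2\eta$ in place of $z$. Since $A$ is compact, every triple in $\mathcal W$ admits a decision satisfying (4), and hence (5).

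Now let $(x,y,z)$ be a majorant of $I_{\theta\theta'}$. By Lemma 5,
$$\inf_{(x',y',z')\in\mathcal W}(ux'+vy'+z')\le ux+vy+z$$
on $\Delta$. The left side is nondecreasing in $u$ and $v$, so the inequality extends to $\overline\Delta$. By the minimax theorem, for each $\eta>0$ a single triple in $\mathcal W$ satisfies
$$ux'+vy'+z'\le ux+vy+z+\eta\qquad\text{on }\overline\Delta.$$
Its decision satisfies (5) up to $\eta$. Compactness of $A$ completes the proof. ∎

The strategy for Theorem 2 has three components. The first filters the states, the second produces a list of two sets, and the third makes the decision.

**Lemma 1.** *Let $0\le R<R_*$, and let $\{U_1,\dots,U_N\}$ be an open cover. There are states $\omega_\theta$, bounded positive operators $T_i$ on their Hilbert space, and $c>0$ such that*
$$\sum_iT_i\ge c\mathbb 1,\qquad T_i\omega_\theta=0\quad\text{for }\theta\notin U_i.$$
*Moreover, a procedure independent of $\theta$ consumes a random number $t$ of copies of $\rho_\theta$, with $\sup_\theta \mathrm E_\theta e^{Rt}<\infty$, and outputs $\omega_\theta$ whatever the value of $t$.*

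**Proof.** Choose $m$ so that $K=K_{\mathcal U,m}$ satisfies $\max_\theta\operatorname{Tr}\rho_\theta^{\otimes m}K<e^{-mR}$. Let $P_i$ project onto $V_i^\perp$, and put $S=\sum_iP_i$. The kernel of $S$ is the range of $K$. For $L\ge1$, define $W=\min\{LS,\mathbb 1\}^{1/2}$ by functional calculus.

As $L\to\infty$, $W^2$ increases strongly to $\mathbb 1-K$. By Dini's theorem we can fix $L$ with
$$\delta:=\max_\theta\operatorname{Tr}\rho_\theta^{\otimes m}(\mathbb 1-W^2)<e^{-mR}.$$
Apply the instrument with Kraus operators $W$ and $(\mathbb 1-W^2)^{1/2}$ to fresh blocks of $m$ copies until the first outcome occurs. The output $\omega_\theta$ is proportional to $W\rho_\theta^{\otimes m}W$ and lives on $(\ker S)^\perp$. Also,
$$\mathrm E_\theta e^{Rt}\le \frac{e^{mR}}{1-\delta e^{mR}}.$$

The range of $W$ is dense in $(\ker S)^\perp$, and $P_i\le S\le NW^2$. Hence
$$\langle W\xi|T_i|W\xi\rangle=\langle\xi|P_i|\xi\rangle$$
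defines a bounded positive operator $T_i$ on $(\ker S)^\perp$. Since $W^2\le LS$, we have $\sum_iT_i\ge L^{-1}\mathbb 1$. Finally, $\operatorname{Tr}T_i\omega_\theta$ is proportional to $\operatorname{Tr}P_i\rho_\theta^{\otimes m}$, which vanishes for $\theta\notin U_i$. ∎

**Lemma 2.** *Let $T_1,\dots,T_N$ be bounded positive operators with $\sum_iT_i\ge c\mathbb 1$, where $c>0$. For some $k$, there is a POVM $\{M_{ij}\}_{i,j=1}^N$ on $k$ copies such that $M_{ij}\omega^{\otimes k}=0$ whenever $T_i\omega=T_j\omega=0$.*

**Proof.** Rescale so that $c\mathbb 1\le\sum_iT_i\le\mathbb 1$. Let $\bar T_i$ be the average of the $k$ operators obtained by letting $T_i$ act on one tensor factor. Put
$$\bar S=\sum_i\bar T_i,\qquad F_i=\bar T_i^{1/2}\bar S^{-1}\bar T_i^{1/2},\qquad 
E=\mathbb 1-\sum_iF_i=\sum_i\bar T_i^{1/2}\big[\bar T_i^{1/2},\bar S^{-1}\big].$$
Operators on different factors commute. Thus $\|[\bar T_i,\bar S]\|\le2/k$ and $\|[\bar T_i,\bar S^{-1}]\|\le2/(kc^2)$. Approximating the square root uniformly by polynomials on $[0,1]$, we obtain $\|E\|\to0$ as $k\to\infty$.

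Fix $k$ so that $Y=\bar S^{-1}E\bar S^{-1}$ has norm at most $1/N$, and define
$$M_{ij}=\frac{F_i+F_j}{2N}+\frac{\bar T_iY\bar T_j+\bar T_jY\bar T_i}{2}.$$
These operators sum to $\sum_iF_i+\bar SY\bar S=\mathbb 1$. They are positive, because $F_i\ge\bar T_i\ge\bar T_i^2$ and the second term is at least $-\|Y\|(\bar T_i^2+\bar T_j^2)/2$. Each $M_{ij}$ vanishes on $\ker\bar T_i\cap\ker\bar T_j$, which proves the last assertion. ∎

**Lemma 3.** *Let $\tau,\tau'$ be invertible states on $\mathbb C^\nu$, and let $r,r':A\to[0,\infty)$ each have a zero. Suppose that every majorant $(x,y,z)$ of $I_{\tau,\tau'}$ admits an $a$ with*
$$(r(a)-x)_++(r'(a)-y)_+\le z+\eta.$$
*Let $n\ge1$, and let $\mathcal S,\mathcal S'$ be closed subspaces of another Hilbert space whose projections satisfy $\|\Pi\Pi'\|\le\gamma:=(n+1)^{-\nu}$. Then there is a measurement for which*
$$\mathrm E\,e^{nr(\hat a)}\le2(n+1)^\nu(1+n\log\nu)\,e^{n\eta}$$
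*in every state $\omega\otimes\tau^{\otimes n}$ with $\omega$ supported in $\mathcal S$. The same measurement satisfies the same bound for $r',\tau',\mathcal S'$.*

**Proof.** Write the spectral decompositions $\tau^{\otimes n}=\sum_ppP_p$ and $\tau'^{\otimes n}=\sum_qqQ_q$. Each has at most $\gamma^{-1}$ terms. Take singular value decompositions
$$P_pQ_q=\sum_js_j|e_j\rangle\langle f_j|,\qquad s_1\ge s_2\ge\dots>0 .$$
For $\iota=(p,q,j)$, write $s_\iota,e_\iota,f_\iota$ for the corresponding data, and put
$$X_\iota=-\log(jp),\qquad Y_\iota=-\log(jq),\qquad Z_\iota=-2\log s_\iota. \tag{7}$$
By Lemma 5, $(X_\iota,Y_\iota,Z_\iota)/n$ is a majorant. Hence there are a decision $a_\iota$ and a splitting $Z_\iota=Z'_\iota+Z''_\iota$ into nonnegative parts with
$$nr(a_\iota)\le X_\iota+Z'_\iota+n\eta,\qquad nr'(a_\iota)\le Y_\iota+Z''_\iota+n\eta. \tag{8}$$

Let $J$ map $(\xi,\xi')\in(\mathcal S\otimes\mathbb C^{\nu^n})\oplus(\mathcal S'\otimes\mathbb C^{\nu^n})$ to $\xi+\xi'$. With $B=\Pi|_{\mathcal S'}$,
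$$G:=J^*J=\begin{pmatrix}\mathbb 1&B\otimes\mathbb 1\\ B^*\otimes\mathbb 1&\mathbb 1\end{pmatrix}.$$
This is invertible because $\|B\|\le\gamma<1$. Define
$$G_\iota=\begin{pmatrix}\gamma e^{-Z'_\iota}\,\mathbb 1\otimes|e_\iota\rangle\langle e_\iota|&s_\iota B\otimes|e_\iota\rangle\langle f_\iota|\\[2pt] s_\iota B^*\otimes|f_\iota\rangle\langle e_\iota|&\gamma e^{-Z''_\iota}\,\mathbb 1\otimes|f_\iota\rangle\langle f_\iota|\end{pmatrix}.$$
Since $s_\iota^2=e^{-Z'_\iota-Z''_\iota}$, each $G_\iota$ is positive. The off-diagonal blocks sum to those of $G$, because $\sum_{p,q}P_pQ_q=\mathbb 1$. The upper diagonal blocks sum to at most $\gamma\sum_{p,q}\mathbb 1\otimes P_p\le\mathbb 1$, and likewise for the lower ones. Therefore
$$G=\sum_\iota G_\iota+G_++G_-,$$
where $G_+,G_-\ge0$ are supported on the first and second summand respectively.

For each term $G_\bullet$, use the effect $JG^{-1}G_\bullet G^{-1}J^*$. These effects sum to the projection onto the range of $J$, and we complete them arbitrarily on its complement. On a vector $J\zeta$, the outcome $\bullet$ has probability $\langle\zeta|G_\bullet|\zeta\rangle$. Assign $a_\iota$ to the outcome $\iota$, a zero of $r$ to $+$, and a zero of $r'$ to $-$.

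In the state $\omega\otimes\tau^{\otimes n}$, the outcome $-$ has probability zero, and $\iota$ has probability $\gamma e^{-Z'_\iota}p$. By (7) and (8),
$$\mathrm E\,e^{nr(\hat a)}\le1+\gamma e^{n\eta}\sum_{p,q}\sum_{j\le\nu^n}\frac1j\le1+\gamma^{-1}(1+n\log\nu)e^{n\eta}.$$
The other bound is symmetric. ∎

**Proof of Theorem 2.** Put $R=\max r$ and fix $\eta>0$.

*Step 1: reduction to finitely many states.* We claim that there is $\delta>0$ with the following property. If states $\tau,\tau'$ are within $\delta$ of $\rho_\theta,\rho_{\theta'}$ in trace norm, then every majorant of $I_{\tau,\tau'}$ admits a decision satisfying (4) with $z+\eta$ on the right.

Otherwise, take counterexamples with $\delta\to0$. Their majorants are bounded, since (4) can always be met when $x\ge R$, $y\ge R$ or $z\ge2R$. Pass to a subsequence along which the parameters and the majorants converge. By Lemma 4(i), the limiting triple is a majorant for the limiting pair. The decision supplied for it by the two-point condition works, up to $\eta$, for all late terms. This is a contradiction.

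Apply Lemma 4(ii) with this $\delta$ to obtain invertible states $\tau_\theta=\Gamma(\rho_\theta)$ on $\mathbb C^\nu$. Choose $b>0$ so that $\operatorname{dist}(\theta,\theta')\le3b$ implies
$$\tau_\theta\le e^\eta\tau_{\theta'},\qquad \max_a|r(\theta,a)-r(\theta',a)|\le\eta. \tag{9}$$
Cover $\Theta$ by finitely many open balls $U_i$ of radius $b$ with centres $\theta_i$. Let $B_i$ be the corresponding closed balls.

*Step 2: a list of two balls.* Run Lemma 1 for this cover $k$ times and apply Lemma 2. The number $k$ does not depend on $n$. With probability one, the outcome $(i,j)$ satisfies $\theta\in U_i\cup U_j$. If $\operatorname{dist}(\theta_i,\theta_j)\le2b$, output a zero of $r(\theta_i,\cdot)$. In this case $r(\theta,\hat a)\le\eta$.

*Step 3: the decision.* Otherwise $B_i\cap B_j=\emptyset$. Apply Lemma 1 to the cover $\{\Theta\setminus B_i,\ \Theta\setminus B_j\}$. Its output is supported in $\ker T_1$ for $\theta\in B_i$, and in $\ker T_2$ for $\theta\in B_j$. Let $\Pi,\Pi'$ project onto these kernels. For a unit vector $\xi\in\ker T_1$,
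$$c\le\langle\xi|T_2|\xi\rangle\le\|T_2\|\,(1-\|\Pi'\xi\|^2),$$
so $\|\Pi\Pi'\|<1$. After $k'=O(\log n)$ runs, we have $\|\Pi^{\otimes k'}\Pi'^{\otimes k'}\|\le(n+1)^{-\nu}$.

Let $t$ be the total number of copies that these runs would consume from an unlimited supply. Only finitely many covers are involved, so Lemma 1 gives
$$\sup_\theta \mathrm E_\theta e^{Rt}\le n^{O(1)}.$$
If the $n$ copies run out, output any decision. Then $e^{nr(\theta,\hat a)}\le e^{Rt}$. Otherwise, apply $\Gamma$ to the remaining $n-t$ copies. Measure them together with the $k'$ filtered systems, using Lemma 3 for $\tau_{\theta_i},\tau_{\theta_j}$ and $r(\theta_i,\cdot),r(\theta_j,\cdot)$.

Conditionally on the preceding classical outcomes, the state has the product form in Lemma 3, except that $\tau_\theta$ replaces the state at the centre of its ball. By (9), this replacement and the change of profile each cost at most a factor $e^{n\eta}$. Replacing $n-t$ by $n$ in the exponent costs at most $e^{Rt}$. Altogether,
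$$\sup_\theta \mathrm E^n_\theta e^{nr(\theta,\hat a)}\le n^{O(1)}e^{3n\eta}.$$
Letting $\eta$ decrease sufficiently slowly with $n$ proves (3). ∎

We will use the following observation twice:

> **(S)** Suppose that $r\le R$, that every $r(\theta,\cdot)$ has a zero, and that $C(\theta,\theta')\ge R$. Then the two-point condition holds for the pair $\theta,\theta'$.

Indeed, every majorant satisfies $\max\{x,y\}+z\ge C(\theta,\theta')$. If $x\ge y$, take a zero of $r(\theta',\cdot)$. Otherwise take a zero of $r(\theta,\cdot)$.

**Proof of Corollary 1.** An estimator gives a test between any two parameters at distance at least $2\epsilon$. The quantum Chernoff bound states that the sum of the two errors of such a test is at least $e^{-nC(\theta,\theta')-o(n)}$; see [NS], and [JOPS] for infinite dimension. This gives the upper bound on the exponent, as in [M+].

For the lower bound, let $0<R<C(\epsilon)$. By Lemma 4(i), $C(\theta,\theta')$ is lower semicontinuous. Hence there is $\epsilon'\in(0,\epsilon)$ such that $C(\theta,\theta')\ge R$ whenever $|\theta-\theta'|\ge2\epsilon'$. On the convex hull $A$ of $\Theta$, put
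$$r(\theta,a)=R\min\Big\{1,\frac{(|a-\theta|-\epsilon')_+}{\epsilon-\epsilon'}\Big\}.$$
Pairs at distance below $2\epsilon'$ satisfy (4) at their midpoint. The other pairs satisfy it by (S). Theorem 2 gives $p_n(\epsilon)\le e^{-nR+o(n)}$. ∎

**Proof of Theorem 4(a) and (b).** By injectivity and lower semicontinuity, $C(\theta,\theta')$ is bounded away from zero on $|\theta-\theta'|\ge t_0$, for each $t_0>0$. With (6) and the monotonicity of $g$, this gives $C(\epsilon)/g(\epsilon)\to\overline\alpha_1$. In particular, $C(\epsilon)\to0$. The assertions on $\alpha_1$ follow from the Chernoff bound and Corollary 1.

For $\alpha_2$, take $A=\Theta$ and consider the profiles
$$r(\theta,a)=\alpha\,g(\min\{|a-\theta|,\epsilon_0\}). \tag{10}$$
By the definition of $\Phi$,
$$\alpha\le\Phi(x,y,z)\iff(\alpha\lambda^\kappa-x)_++(\alpha(1-\lambda)^\kappa-y)_+\le z\ \text{ for some }\lambda\in[0,1]. \tag{11}$$

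Suppose that $0<\alpha<\alpha_2$. Projecting an estimate onto $\Theta$ does not increase its error, so (10) is achievable for some $\epsilon_0>0$. Let $(x,y,z)$ be a majorant of $D$. By (6), $g(t)(x,y,z+o(1))$ is a majorant of $I_{\theta,\theta+t}$. Theorem 1 supplies a decision, which we may take of the form $\theta+\lambda t$ with $\lambda\in[0,1]$. Divide (4) by $g(t)$ and let $t\to0$ along a sequence on which $\lambda$ converges. By (11), $\alpha\le\Phi(x,y,z)$. This proves (a).

Now suppose that $R_*>0$ and $0<\alpha<\overline\alpha_2$. We claim that the profile $\alpha g(|a-\theta|)$ satisfies the two-point condition for all pairs at distance at most some $t_0>0$.

Otherwise, there are pairs at distances $t_k\to+0$ with violating majorants $g(t_k)(x_k,y_k,z_k)$. The numbers $x_k,y_k,z_k$ are all below $\alpha$, since otherwise one of the two parameters is a valid decision. Pass to a limit $(x,y,z)$, which is a majorant of $D$. Choose $w$ so that $x^*=x+wz$ and $y^*=y+(1-w)z$ satisfy $(x^*)^{1/\kappa}+(y^*)^{1/\kappa}>\alpha^{1/\kappa}$, and put
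$$\lambda=\frac{(x^*)^{1/\kappa}}{(x^*)^{1/\kappa}+(y^*)^{1/\kappa}}.$$
Either $\lambda=0$ or $\alpha\lambda^\kappa<x^*$. Likewise, either $\lambda=1$ or $\alpha(1-\lambda)^\kappa<y^*$. Thus, for large $k$,
$$\alpha\frac{g(\lambda t_k)}{g(t_k)}\le x_k+wz_k,\qquad \alpha\frac{g((1-\lambda)t_k)}{g(t_k)}\le y_k+(1-w)z_k .$$
These inequalities give (4), a contradiction.

Choose $\epsilon_0$ so that $\alpha g(\epsilon_0)$ is smaller than $R_*$ and than every $C(\theta,\theta')$ with $|\theta-\theta'|\ge t_0$. By the claim and (S), the profile (10) satisfies the two-point condition. Theorem 2 gives $\alpha_2\ge\alpha$. ∎

## 5. Exponential rates of an estimator for ordered families

For a real parameter, the order of $\Theta$ gives a construction that needs no hypothesis on supports. It uses nested subspaces, in the spirit of the Gram–Schmidt measurement of [Li], after enlarging the space to cancel the overlaps.

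**Proposition 2.** *Let $\Theta=A$ be an interval. Let $r$ be a profile that vanishes at $a=\theta$ and is nondecreasing as $a$ moves away from $\theta$ on either side. If*
$$r(\theta,a)+r(\theta',a)\le I_{\theta\theta'}(1,1)\qquad\text{whenever }\theta\le a\le\theta', \tag{12}$$
*then $r$ is uniformly achievable.*

**Proof.** Fix $\eta>0$. Since $r$ is bounded and the fidelity is uniformly continuous, Lemma 4 gives invertible finite-dimensional states $\tau_\theta=\Gamma(\rho_\theta)$ for which (12) holds up to $\eta$. Choose a fine grid $\theta_1<\dots<\theta_N$ containing the endpoints of $\Theta$. We require that $\tau_\theta\le e^\eta\tau_{\theta'}$ for parameters within one mesh length, and that $r$ changes by at most $\eta$ when either argument moves that far.

Put
$$V_i=(\tau_{\theta_i}^{\otimes n})^{1/2},\qquad F_{ij}=\|V_iV_j\|_1,\qquad e_{ik}=e^{-n(r(\theta_i,\theta_k)-\eta)}.$$
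Using (12) at $a=\theta_l$ and the monotonicity of $r$, we obtain
$$F_{ij}^2\le e_{ik}e_{jl}\qquad(i\le k\le l<j).$$
By polar decomposition and rescaling, each such quadruple has a factorization
$$V_iV_j=B_{iklj}^*B'_{iklj},\qquad \|B_{iklj}\|_2^2\le e_{ik},\qquad\|B'_{iklj}\|_2^2\le e_{jl}.$$

Add to the Hilbert space one orthogonal copy of itself for each quadruple. Define maps into the enlarged space by
$$V^-_{ik}=V_i\oplus\bigoplus_{l,j}B_{iklj},\qquad V^+_{jl}=V_j\oplus\bigoplus_{i,k}(-B'_{iklj}),$$
with zero components in the other summands. If $i\le k\le l<j$, these two maps share exactly one added summand. Hence $(V^-_{ik})^*V^+_{jl}=0$.

For $1\le k<N$, let $E_k$ project onto the span of the ranges of $V^-_{ik'}$ with $i\le k'\le k$. Put $E_0=0$ and $E_N=\mathbb 1$. Measure $\{E_k-E_{k-1}\}$ and output $\theta_k$. For $i\le k<N$ and $l<j$, we have $(\mathbb 1-E_k)V^-_{ik}=0$ and $E_lV^+_{jl}=0$. Therefore
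$$\|(\mathbb 1-E_k)V_i\|_2^2\le N^2e_{ik},\qquad\|E_lV_j\|_2^2\le N^2e_{jl}.$$
The left sides are the probability of $\hat a>\theta_k$ under $\theta_i$ and the probability of $\hat a\le\theta_l$ under $\theta_j$. It follows that $\mathrm E^n_{\theta_i}e^{nr(\theta_i,\hat a)}\le1+N^3e^{2n\eta}$, and so
$$\sup_\theta \mathrm E^n_\theta e^{nr(\theta,\hat a)}\le(1+N^3)e^{4n\eta}.$$
Since $\eta$ is arbitrary, (3) follows. ∎

**Proof of Theorem 4(c).** Let $0<\alpha<\min\{1,2^{\kappa-1}\}D(1,1)$. We have
$$\max_{0\le\lambda\le1}\{\lambda^\kappa+(1-\lambda)^\kappa\}=\max\{1,2^{1-\kappa}\}.$$
Thus (10) satisfies (12) for all sufficiently close pairs, whatever $\epsilon_0$ is. For small $\epsilon_0$, it also satisfies (12) for the remaining pairs. Proposition 2 gives $\alpha_2\ge\alpha$.

By Lemma 5, $D$ is nondecreasing in each variable, so $(0,0,D(1,1))$ is a majorant. Finally, $\Phi(0,0,c)=\max\{1,2^{\kappa-1}\}c$. ∎

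## 6. Two bounds in quantum shift families

### 6.1 Pure states

**Proposition 3.** *Let $\{\psi_\theta\}$, $\theta\in\Theta\subset\mathbb R^d$, be unit vectors with*
$$\langle\psi_\theta|\psi_{\theta'}\rangle=\int e^{i(\theta-\theta')\cdot p}\mu(p)\,dp$$
*for a probability density $\mu$. Put $\ell=\log^+(1/\mu)$, and suppose that*
$$\int\frac{\ell(p)}{(1+|p|)^{d+1}}\,dp<\infty. \tag{13}$$
*Then $K_{\mathcal U,2}=0$ for every finite open cover $\mathcal U$. In particular, $R_*=\infty$.*

**Proof.** Put $h=\mu*\mu$. Since the inner products agree, we may identify $\psi_\theta^{\otimes2}$ with $e^{-i\theta\cdot p}\sqrt{h(p)}\in L^2(\mathbb R^d)$.

For $j\ge0$, let $Q_j=[-2^j,2^j]^d$ and $w_j=2^{-jd}\int_{Q_{j+2}}\ell$. By (13) and Fubini's theorem, $\sum_j2^{-j}w_j<\infty$. For $p\in Q_{j+1}$, Jensen's inequality gives
$$h(p)\ge\int_{Q_j}\mu(q)\mu(p-q)\,dq\ge|Q_j|\exp\Big(-\frac{2}{|Q_j|}\int_{Q_{j+2}}\ell\Big)\ge e^{-w_j}. \tag{14}$$

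We use the classical product construction of Ingham [In]. Put $n_j=\lceil w_j\rceil+dj$ and $b_j=e\cdot2^{-j}$, and define
$$\varphi(p)=\prod_{j\ge j_0}\prod_{a=1}^d\Big(\frac{\sin b_jp_a}{b_jp_a}\Big)^{n_j}.$$
This is the Fourier transform of a probability measure supported in $[-\delta,\delta]^d$, where $\delta=\sum_{j\ge j_0}n_jb_j$. In particular, $\varphi$ is entire and is nonzero almost everywhere on $\mathbb R^d$. Choose $j_0$ so large that $2\delta$ is less than a Lebesgue number of $\mathcal U$ in the maximum norm.

For $j\ge j_0$, we have $|\varphi|\le e^{-n_j}$ on $Q_{j+1}\setminus Q_j$. With (14), this shows that $\varphi\in L^1$ and $\xi:=\varphi/\sqrt h\in L^2$. For $t\in\mathbb R^d$,
$$\big\langle e^{-i\theta\cdot p}\sqrt h\,\big|\,e^{-it\cdot p}\xi\big\rangle=\int e^{i(\theta-t)\cdot p}\varphi(p)\,dp,$$
which vanishes unless $\theta\in t+[-\delta,\delta]^d$. The part of this cube lying in $\Theta$ is contained in some $U_i$. Hence $e^{-it\cdot p}\xi\perp V_i$ for that $i$.

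If $\zeta\in\bigcap_iV_i$, the integrable function $\bar\zeta\xi$ therefore has zero Fourier transform. Since $\xi\ne0$ almost everywhere, $\zeta=0$. ∎

### 6.2 States of finite rank

**Proof of Theorem 3.** Let $\mathsf A$ be the projection onto the antisymmetric subspace of $\mathcal H^{\otimes k}$. It commutes with $\rho_\theta^{\otimes k}$, and
$$\mathsf A\rho_\theta^{\otimes k}=\lambda_1\cdots\lambda_k\,|\Psi_\theta\rangle\langle\Psi_\theta|,$$
where $\Psi_\theta$ is the normalized exterior product of the translated eigenvectors. Use the coordinates $x_1,x_2-x_1,\dots,x_k-x_1$. Then $\Psi_\theta$ is the translate, in $x_1$ alone, of a vector-valued wave function $\Psi$. This function has compact support or vanishes on a half-line. We check (13) for $\mu(p)=\|\hat\Psi(p)\|^2$.

For a half-line, we use the Paley–Wiener theorem [PW, Theorem XII]. It states that a nonzero $\phi\in L^2(\mathbb R)$ vanishing on a half-line satisfies
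$$\int\frac{\big|\log|\hat\phi(p)|\big|}{1+p^2}\,dp<\infty.$$
Applying it to a nonzero scalar component of $\Psi$ gives (13).

For compact support, $\mu$ is the Fourier transform of a continuous compactly supported function. It is therefore entire, with $|\mu(\zeta)|\le C_0e^{a|\operatorname{Im}\zeta|}$ for some constants $C_0,a$. Choose a real $p_0$ with $\mu(p_0)>0$. Choose $b>0$ so that $|\mu(p_0+ib\omega)|\ge\mu(p_0)/2$ for every real unit vector $\omega$. The Poisson inequality for the bounded holomorphic function $e^{ia\zeta}\mu(p_0+\zeta\omega)$ on the upper half-plane gives
$$\log\frac{\mu(p_0)}2-ab\le\frac1\pi\int_{\mathbb R}\frac{b\log\mu(p_0+t\omega)}{t^2+b^2}\,dt.$$
Since $\mu\le C_0$ on $\mathbb R^d$, the integrals $\int\ell(p_0+t\omega)(1+t^2)^{-1}dt$ are bounded uniformly in $\omega$. Integration in polar coordinates gives (13).

Now take $m=2k$. The projection $\mathsf A\otimes\mathsf A$ maps $V_i$ into the closed span of $\{\Psi_\theta^{\otimes2}:\theta\notin U_i\}$. By Proposition 3, it annihilates $\bigcap_iV_i$. Hence $K_{\mathcal U,2k}\le\mathbb 1-\mathsf A\otimes\mathsf A$, and
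$$\operatorname{Tr}\rho_\theta^{\otimes2k}K_{\mathcal U,2k}\le1-(\lambda_1\cdots\lambda_k)^2. \qquad ∎$$

When the Fisher information is infinite, both bounds have a closed form.

**Proposition 4.** *In Theorem 3, let $d=1$, let $\Theta$ be an interval, and let $P$ be the momentum operator. Suppose that $\rho$ is pure or that $\operatorname{Tr}\rho P^2=\infty$. If $-2\log F(\rho,\rho_t)\sim c\,g(t)$ with $c>0$, then*
$$\alpha_1=2^\kappa c,\qquad\alpha_2=\max\{1,2^{\kappa-1}\}\,c.$$
*In particular, the two bounds never coincide in this class.*

**Proof.** By Theorems 3 and 4 and Proposition 1(iii), it suffices to prove (6) with $D\equiv c$. This is immediate for pure states.

In the other case, let $\psi_1,\dots,\psi_k$ be the eigenvectors, $\Lambda=\operatorname{diag}(\lambda_i)$, and $\chi_{ij}(t)=\langle\psi_i|e^{-itP}\psi_j\rangle$. Then
$$I_{\theta,\theta+t}(u,v)=-2\log\|\Lambda^{u/2}\chi(t)\Lambda^{v/2}\|_{2/(u+v)}.$$
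The right side is smooth in $(u,v,\chi)$ for $(u,v)\in\overline\Delta$ and $\chi$ near $\mathbb 1$. At $\chi=\mathbb 1$ it vanishes, and its derivative in $\chi$ is $-2\operatorname{Re}\operatorname{Tr}\Lambda(\cdot)$. Thus, uniformly on $\Delta$,
$$I_{\theta,\theta+t}=b(t)+O(\|\chi(t)-\mathbb 1\|^2),\qquad b(t)=\sum_i\lambda_i\|(e^{-itP}-1)\psi_i\|^2 .$$
By Fatou's lemma, $b(t)/t^2\to\infty$. For every $L>0$,
$$|\chi_{ij}(t)-\delta_{ij}|\le L|t|+\|1_{\{|P|>L\}}\psi_i\|\sqrt{b(t)/\lambda_j}.$$
Hence $\|\chi(t)-\mathbb 1\|^2=o(b(t))$, which proves the assertion. ∎

For example, let $\psi=\sqrt f$, where $f$ is a density of [H1, Section 6.2] with jumps $A_1,A_2$ at the ends of its support. The expansion given there yields $g(t)=t$ and $c=A_1+A_2$. Therefore
$$\alpha_1=2(A_1+A_2),\qquad \alpha_2=A_1+A_2.$$
Measuring the position of each copy gives the classical values $2\max\{A_1,A_2\}$ and $A_1+A_2$.

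For the uniform density on $[0,1]$, take $\Theta=[0,1]$ and $\epsilon<1/2$. Corollary 1 gives $p_n(\epsilon)=(1-2\epsilon)^{2n+o(n)}$. Every estimator based on position measurements has worst-case error at least $\frac12(1-2\epsilon)^n$.

### 6.3 Other families

Suppose that $\Theta$ is finite and that the states have finite-dimensional supports with pairwise trivial intersections. The support projections then satisfy $\|\Pi_\theta\Pi_{\theta'}\|<1$ for $\theta\ne\theta'$. For large $m$, the block Gram matrix of the supports of the $\rho_\theta^{\otimes m}$ is close to the identity, so these supports are linearly independent. Hence $R_*=\infty$. Theorems 1 and 2 give the whole region of error exponent matrices for such states. This includes problems with inconclusive outcomes, of the kind considered in [JR].

Tensoring a family with another family cannot decrease $R_*$, since $\bigcap_i(V_i\otimes\mathcal H')=(\bigcap_iV_i)\otimes\mathcal H'$. Thus, for an arbitrary family on $\Theta\subset\mathbb R^d$ and a compactly supported $\psi$, the family $\rho_\theta\otimes|\psi_\theta\rangle\langle\psi_\theta|$ has $R_*=\infty$. Dilating $\psi$ makes it arbitrarily close in trace norm to $\rho_\theta\otimes|\psi\rangle\langle\psi|$, which is statistically equivalent to $\rho_\theta$. In this sense, the families for which the two-point condition is exact are dense.

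## 7. Conclusion

Below the localization rate, pairs of states determine all achievable error exponents. The same pairwise condition yields Hayashi's formulas in the homogeneous case and the symmetric logarithmic derivative bound in the regular quantum case.

Theorem 2 needs some hypothesis. For three invertible finite-dimensional states, the profile $r(\theta,a)=R\,1_{\{a=\theta\}}$ satisfies the two-point condition for every $R$. It is not achievable for large $R$, because all three states dominate a fixed positive multiple of one state.

Theorem 2 gives no information when $R_*=0$, as for families of full rank or shifts of a Gaussian wave function. For such families we have not determined $\alpha_1$. When $\kappa\ne1$, we have determined $\alpha_2$ only within the factor $2^{|\kappa-1|}$.

## Appendix A. Lemmas concerning the Rényi quantities

**Lemma 4.**

*(i) For fixed $(u,v)\in\Delta$, the norm $\|\rho^{u/2}\sigma^{v/2}\|_{2/(u+v)}$ is uniformly continuous in trace norm on positive operators of trace at most one.*

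*(ii) For each $\delta>0$, there is a channel $\Gamma$ into a finite-dimensional subspace of $\mathcal H$ such that every $\tau_\theta=\Gamma(\rho_\theta)$ is invertible there and $\|\tau_\theta-\rho_\theta\|_1<\delta$. For each $\eta>0$, we then have $\tau_\theta\le e^\eta\tau_{\theta'}$ whenever $\theta,\theta'$ are sufficiently close.*

**Proof.** Part (i) follows from Hölder's inequality and the Birman–Koplienko–Solomyak inequality [BKS],
$$\|\rho^t-\tau^t\|_{1/t}\le\|\rho-\tau\|_1^t\qquad(\rho,\tau\ge0,\ 0<t<1).$$

For (ii), let $E$ be a projection of finite rank, put $\pi=E/\operatorname{Tr}E$, and define
$$\Gamma(\rho)=(1-\gamma)\big(E\rho E+\operatorname{Tr}[(\mathbb 1-E)\rho]\,\pi\big)+\gamma\,(\operatorname{Tr}\rho)\,\pi.$$
The family is compact in trace norm, so a large $E$ and a small $\gamma>0$ give the approximation uniformly. The last assertion follows from $\tau_{\theta'}\ge\gamma\pi$ and uniform continuity. ∎

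**Lemma 5.** *For states of finite rank, each triple $(X_\iota,Y_\iota,Z_\iota)/n$ defined by (7) is a majorant of their function $I$. For arbitrary states $\rho,\sigma$ and each $(u,v)\in\Delta$,*
$$I_{\rho,\sigma}(u,v)=\inf(ux+vy+z),$$
*where the infimum runs over the triples that are both majorants and witnesses, in the sense of the proof of Theorem 1. In particular, $I$ is concave and is nondecreasing in each variable.*

**Proof.** Orthogonal states have $I=\infty$ and no majorants, so we exclude them. First let $\rho,\sigma$ have rank at most $\nu$ and trace at most one. Use the notation of (7) for their positive eigenvalues. All three numbers in (7) are nonnegative, since $j\le\operatorname{rank}P_p$, $j\le\operatorname{rank}Q_q$ and $s_\iota\le1$.

Put $\varpi=2/(u+v)\ge1$ and $T=(\rho^{u/2}\sigma^{v/2})^{\otimes n}$. Then
$$e^{-(uX_\iota+vY_\iota+Z_\iota)/2}=j^{1/\varpi}p^{u/2}q^{v/2}s_\iota\le\|P_pTQ_q\|_\varpi\le\|T\|_\varpi=e^{-nI(u,v)/2}.$$
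This proves the first assertion. If $M$ is the maximum of the left side over $\iota$, then $\|P_pTQ_q\|_\varpi^\varpi\le M^\varpi\sum_{j\le\nu^n}1/j$. The triangle inequality gives
$$\|T\|_\varpi\le(n+1)^{2\nu}(1+n\log\nu)\,M.$$
Hence $\min_\iota(uX_\iota+vY_\iota+Z_\iota)/n\to I(u,v)$.

For $\iota=(p,q,j)$, let $\tau,\tau'$ be the uniform mixtures of $e_1,\dots,e_j$ and of $f_1,\dots,f_j$. Then $\tau\le e^{X_\iota}\rho^{\otimes n}$ and $\tau'\le e^{Y_\iota}\sigma^{\otimes n}$. Since $\langle e_k|f_l\rangle=s_k\delta_{kl}$,
$$F(\tau,\tau')=\frac1j\sum_{k\le j}s_k\ge e^{-Z_\iota/2}.$$
So each normalized triple is a witness.

For general states, apply this to finite spectral truncations $\rho'\le\rho$ and $\sigma'\le\sigma$. Their witnesses are witnesses for $\rho,\sigma$. Their majorants are majorants for $\rho,\sigma$, because $\rho'^{u/2}\sigma'^{v/2}$ is obtained from $\rho^{u/2}\sigma^{v/2}$ by multiplying by projections. Finally, $I_{\rho',\sigma'}(u,v)\to I_{\rho,\sigma}(u,v)$ by Lemma 4(i). ∎

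## Appendix B. Proof of Proposition 1

By Lemma 5 and the uniform convergence in (6), $D(u,v)$ is the infimum of $ux+vy+z$ over the majorants of $D$.

**(i)** Put $m(u,v)=\min_\lambda\{u\lambda^\kappa+v(1-\lambda)^\kappa\}$. By (5) and (11), $\alpha\le\Phi(x,y,z)$ is equivalent to
$$\min_\lambda\max_{(u,v)\in\overline\Delta}\big\{\alpha(u\lambda^\kappa+v(1-\lambda)^\kappa)-ux-vy-z\big\}\le0.$$
For $\kappa\ge1$, the minimax theorem turns this into $\alpha\,m(u,v)\le ux+vy+z$ on $\Delta$. Taking the infimum over majorants gives $\overline\alpha_2=\inf_\Delta D/m$.

Since majorants have $z\ge0$, we have $D(tu,tv)\ge tD(u,v)$ for $t\le1$ whenever both points lie in $\Delta$. As $m$ is homogeneous, the infimum can be restricted to $\max\{u,v\}=1$.

**(ii)** For $\kappa>1$, use (i) and $m(s,1-s)=1/c_\kappa(s)$. For $\kappa=1$, use Theorem 4(c).

Let $\kappa<1$. Evaluating a majorant at $(s,1-s)/\max\{s,1-s\}$ gives
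$$\max_{0\le w\le1}\{s(x+wz)+(1-s)(y+(1-w)z)\}\ge I^s_g.$$
Since $I_g^s$ is concave, the minimax theorem supplies one $w$ valid for all $s$. Then $(x+wz,\,y+(1-w)z,\,0)$ is a majorant with no larger value of $\Phi$. Thus $\overline\alpha_2$ is the $\ell^{1/\kappa}$-distance from the origin to the convex set
$$\{(x,y)\in[0,\infty)^2: sx+(1-s)y\ge I_g^s\text{ for all }s\}.$$
By duality, this distance equals
$$\sup_s\frac{I_g^s}{\|(s,1-s)\|_{1/(1-\kappa)}}=\sup_sc_\kappa(s)I_g^s.$$

**(iii)** The affine function of every majorant dominates that of $(0,0,c)$ on $\Delta$. By (5) and (11), $\overline\alpha_2=\Phi(0,0,c)=\max\{1,2^{\kappa-1}\}c$. The value of $\overline\alpha_1$ follows from its definition. ∎
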